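\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\SDP}{\mathrm{OPT}_{\mathrm{SDP}}}
\newcommand{\TSP}{\mathrm{OPT}_{\mathrm{TSP}}}
\newcommand{\DS}{\mathrm{OPT}_{\mathrm{dKS}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{The Integrality Gap of a Semidefinite Relaxation of the Traveling Salesman Problem on Every Instance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gutekunst and Williamson showed that the semidefinite relaxation of the traveling salesman problem due to de Klerk, Pasechnik, and Sotirov has a gap linear in $n$ on one family of instances. We determine its value, and hence its gap, on \emph{every} metric instance up to an absolute constant. Run Kruskal's algorithm, divide the cost of each tree edge by the size of the smaller component that it joins, and let $\Phi$ be the sum. Then the value of the relaxation lies between $\Phi$ and $28\Phi$. The proof builds feasible solutions from two monotone chains, one of matrices and one of periodic Gaussians, and needs no symmetry in the costs. We deduce a similar formula for the stronger relaxation of de Klerk and Sotirov, and show that its integrality gap is $\Theta(\sqrt n)$. Finally, we show that the first relaxation has integrality gap exactly $2$ on graphic instances, approached by paths. This proves a conjecture of Gutekunst and Williamson.
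\end{abstract}

\section{Introduction}

In the traveling salesman problem (TSP) we are given a set $V$ of $n$ cities and a matrix $C=(c_{uv})$ of travel costs, and we seek a cheapest Hamiltonian cycle on $V$. All costs in this paper are \emph{metric}: they are nonnegative and symmetric, $c_{vv}=0$, and the triangle inequality holds. Distinct cities may be at distance zero. The standard lower bound for the problem is the subtour LP, which requires weight $2$ at each city and weight at least $2$ across each cut. It is always within a factor $3/2$ of the optimum \cite{Wol80,SW90}, and even within a slightly smaller factor \cite{KKO22}.

Semidefinite programs (SDPs) provide other lower bounds. De Klerk, Pasechnik, and Sotirov \cite{KPS08} derived one from the association scheme of the cycle; we call it \emph{the SDP}. They proved that it dominates an earlier relaxation of Cvetkovi\'c, \v{C}angalovi\'c, and Kova\v{c}evi\'c-Vuj\v{c}i\'c \cite{CCK99} and is incomparable with the subtour LP. De Klerk and Sotirov \cite{KS12} strengthened it by fixing the position of one city in the tour.

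Gutekunst and Williamson \cite{GW18} proved that the SDP has an unbounded integrality gap. Their instance $\hat C$ has two groups of $n/2$ cities, with cost $0$ inside a group and cost $1$ between the groups, and their main theorem is
\begin{equation}\label{eq:GW}
\SDP(\hat C)\le \frac{\pi^2}{2n}\,\TSP(\hat C).
\end{equation}
In \cite{GW22} they used \emph{simplicial} instances, which have more groups, to show that the gap of the relaxation in \cite{KS12} is unbounded too. Both proofs rely on the symmetry of the instance, and they do not say what the SDP computes on other inputs.

Our main result answers this question up to a constant factor. Let $T$ be the minimum spanning tree built by Kruskal's algorithm, with ties broken arbitrarily. For $e\in T$, let $m_e$ be the number of cities in the smaller of the two components that $e$ joins when it is added. Define
\[
\Phi(C):=\sum_{e\in T}\frac{c_e}{m_e}.
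\]
We prove that for every $n\ge3$ and every metric $C$,
\[
\Phi(C)\le\SDP(C)\le 28\,\Phi(C).
\]
Thus the SDP pays only about a $1/m$ fraction of the cost of connecting a group of $m$ cities, and it obtains this discount at all locations and scales at once. For $\hat C$ the sum has a single nonzero term, $\Phi(\hat C)=2/n$, and our construction also recovers (\ref{eq:GW}) with its constant (Remark \ref{rem:const}).

Section \ref{sec:sdp} states the SDP and proves a cut inequality for it. Section \ref{sec:main} proves the main theorem. Section \ref{sec:cors} gives corollaries, including a formula for the value of the SDP in terms of nearest neighbors. Section \ref{sec:dks} treats the relaxation of de Klerk and Sotirov, and Section \ref{sec:graphic} settles the conjecture of \cite{GW18} on graphic instances.

Several of our tools come from other settings. The lower bound is a moat-packing argument of the kind used by Goemans and Williamson \cite{GoW95}. The forests obtained by keeping the edges with small $m_e$ are those of the greedy heuristic of Imieli\'nska, Kalantari, and Khachiyan \cite{IKK93}. Merging clusters in pairs so that their sizes double is familiar from network design; see Goel and Estrin \cite{GE05}. The monotonicity of periodic Gaussians that we use holds for all lattices, by Regev and Stephens-Davidowitz \cite{RS17}. The main new ingredient is Proposition \ref{prop:light}, which gives one feasible solution that is light on a whole hierarchy of cuts.

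\section{The Semidefinite Relaxation}\label{sec:sdp}
\subsection{Notation and Preliminaries}

We assume $n\ge3$; it may be odd or even. We write $I$ for the identity matrix, $J$ for an all-ones matrix, $\one$ for the all-ones vector, and $\one_S$ for the indicator vector of $S$. Between matrices, $\le$ is the entrywise order and $\preceq$ is the positive semidefinite (PSD) order. The set of edges with exactly one end in $S$ is $\delta(S)$. For an edge set $F$ we put $x(F)=\sum_{e\in F}x_e$, and likewise for $c(F)$. We use the standard bounds $c(T)\le\TSP(C)\le2c(T)$. Costs are \emph{ultrametric} if $c_{uv}\le\max\{c_{uw},c_{wv}\}$ for all $u,v,w$. All constants implicit in $O(\cdot)$ and $\Theta(\cdot)$ are absolute.

For an even function $f$ on $\Z_n$, with scalar or matrix values, the Fourier transform and its inversion formula are
\[
\hat f(k)=\sum_{t\in\Z_n}\cos\Big(\frac{2\pi kt}{n}\Big)f(t),\qquad
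f(t)=\frac1n\sum_{k\in\Z_n}\cos\Big(\frac{2\pi kt}{n}\Big)\hat f(k).
\]

\subsection{Basic Properties of the SDP}

With $d=\lfloor n/2\rfloor$, the SDP of \cite{KPS08} has symmetric $n\times n$ matrix variables $X^{(1)},\dots,X^{(d)}$:
\[
\begin{array}{lll}
\min&\frac12\tr(CX^{(1)})\\[2pt]
\text{subject to}&X^{(j)}\ge0,&j=1,\dots,d,\\[2pt]
&\sum_{j=1}^dX^{(j)}=J-I,\\[2pt]
&I+\sum_{j=1}^d\cos\left(\frac{2\pi jk}{n}\right)X^{(j)}\succeq0,&k=1,\dots,d.
\end{array}
\]
Put $M_0=I$, put $M_t=M_{-t}=\frac12X^{(t)}$ for $1\le t<n/2$, and put $M_{n/2}=X^{(n/2)}$ if $n$ is even. Feasible solutions then correspond to sequences $(M_t)_{t\in\Z_n}$ of symmetric matrices with
\begin{equation}\label{eq:feas}
M_0=I,\qquad M_t=M_{-t}\ge0,\qquad \sum_{t\in\Z_n}M_t=J,\qquad \hat M(k)\succeq0\quad(k\in\Z_n).
\end{equation}
We work with this form. The \emph{edge weights} of a solution are $x_{uv}=2(M_1)_{uv}$, and its cost is $\tr(CM_1)=\sum_ec_ex_e$.

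\begin{lm}[de Klerk et al.\ \cite{KPS08}]\label{lm:rows}
Every feasible solution has $M_t\one=\one$ for all $t$. In particular, $\sum_ex_e=n$.
\end{lm}
\begin{proof}
We have $\hat M(0)=J$, so inversion at $t=0$ gives $\sum_{k\ne0}\hat M(k)=nI-J$. This matrix annihilates $\one$ and the summands are PSD, so each summand annihilates $\one$. Inversion now gives $M_t\one=J\one/n=\one$.
\end{proof}

The SDP implies a weak form of the subtour elimination constraints.

\begin{prop}\label{prop:cut}
Every feasible solution has $x(\delta(S))\ge2/|S|$ whenever $1\le|S|\le n/2$.
\end{prop}
\begin{proof}
Let $s=|S|$ and
\[
f(t):=\one_S^T(I-M_t)\one_S=\frac1n\sum_k\Big(1-\cos\frac{2\pi kt}{n}\Big)\one_S^T\hat M(k)\one_S .
\]
Since $1-\cos t\theta\le t^2(1-\cos\theta)$ for integers $t$, we have $f(t)\le t^2f(1)$. The integers $-s+1,\dots,s$ are distinct modulo $n$, and the $M_t$ are nonnegative with sum $J$. Hence
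\[
s^2\ge\sum_{t=-s+1}^{s}\one_S^TM_t\one_S\ge2s^2-\frac{s(2s^2+1)}3f(1)\ge2s^2-s^3f(1).
\]
So $f(1)\ge1/s$. By Lemma \ref{lm:rows}, $f(1)=\one_S^TM_1\one_{V\setminus S}=\frac12x(\delta(S))$.
\end{proof}

\section{The Integrality Gap on Every Instance}\label{sec:main}

\begin{thm}\label{thm:main}
For every metric cost matrix $C$ on $n\ge3$ cities,
\[
\Phi(C)\le\SDP(C)\le\frac{6\pi}{\ln2}\,\Phi(C)\le28\,\Phi(C).
\]
If $C$ is ultrametric, then $\SDP(C)\le2\pi\,\Phi(C)$.
\end{thm}

Since $c(T)\le\TSP(C)\le 2c(T)$, this determines the gap of each instance.

\begin{cor}\label{cor:gap}
For $C\neq0$, let $H=c(T)/\Phi(C)$ be the harmonic mean of the sizes $m_e$, weighted by the costs $c_e$. Then
\[
\frac H{28}\le\frac{\TSP(C)}{\SDP(C)}\le2H.
\]
\end{cor}

Most of the work is in the upper bound of the theorem, which we organize around union by size. A \emph{merge sequence} starts with $n$ singleton clusters, each city being the \emph{leader} of its own cluster. A step replaces two clusters $A,B$ with $|A|\le|B|$ by $A\cup B$, whose leader is the leader of $B$. We say that this step \emph{retires} $A$ and its leader. The edge between the two leaders is the \emph{link} $\ell_A$. The sequence ends when one cluster remains, and $\mathcal A$ denotes the family of the $n-1$ retired clusters.

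The links form a spanning tree, which we root at the final leader. Since links are only attached at current leaders, each $A\in\mathcal A$ is the set of descendants of its leader, including the leader itself. Deleting $\ell_A$ therefore separates $A$ from $V\setminus A$ in this tree.

\begin{prop}\label{prop:light}
For every merge sequence there is a feasible solution such that $x(\delta(A))\le2\pi/|A|$ for all $A\in\mathcal A$.
\end{prop}

\begin{prop}\label{prop:cheap}
For every metric $C$ there is a merge sequence with
$\sum_{A\in\mathcal A}c_{\ell_A}/|A|\le\frac{3}{\ln2}\Phi(C)$.
\end{prop}

Section \ref{sec:chains} reduces Proposition \ref{prop:light} to finding two monotone chains, which are built in Sections \ref{sec:matrix} and \ref{sec:scalar}. Section \ref{sec:cheap} proves Proposition \ref{prop:cheap}, and Section \ref{sec:proof} completes the proof of the theorem.

\subsection{Finding Solutions to the SDP via Monotone Chains}\label{sec:chains}

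A \emph{matrix chain} on a set $S$ is a family of symmetric matrices $K_s$ with rows and columns indexed by $S$, one for each real $s\in[1,|S|]$, such that
\[
K_1=I,\qquad K_{|S|}=J,\qquad K_s\one=s\one,\qquad
K_s\le K_{s'}\ \text{ and }\ \frac{K_s}{s}\succeq\frac{K_{s'}}{s'}\ \text{ for }s\le s'.
\]
These conditions imply $0\le K_s\le J$ and $K_s\succeq0$. One can think of row $v$ of $K_s$ as a fractional neighborhood of $v$ containing $s$ cities.

A \emph{scalar chain} is the analogous object for positions in the tour. It is a sequence $\varphi_1,\dots,\varphi_n$ of even functions on $\Z_n$ such that
\[
\varphi_1=\one_{\{0\}},\qquad\varphi_n\equiv1,\qquad\sum_t\varphi_s(t)=s,\qquad
\varphi_s\le\varphi_{s'}\ \text{ and }\ \frac{\hat\varphi_s}{s}\ge\frac{\hat\varphi_{s'}}{s'}\ \text{ for }s\le s'.
\]
The inequalities are pointwise, so $\varphi_s(0)=1$ for all $s$.

We say that a matrix chain \emph{isolates} a set $A$ if the $A\times A$ block of $K_{|A|}$ is all ones.

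\begin{lm}\label{lm:product}
Take a matrix chain on $V$ and a scalar chain, and set $K_0=0$ and $\varphi_0=0$. Then
\[
M_t:=\sum_{s=1}^n\big(\varphi_s(t)-\varphi_{s-1}(t)\big)(K_s-K_{s-1})
\]
satisfies (\ref{eq:feas}). If the matrix chain isolates a set $A$ of size $a$, then $x(\delta(A))=2a(1-\varphi_a(1))$.
\end{lm}
\begin{proof}
Every summand is symmetric, nonnegative, and even in $t$. At $t=0$ only $s=1$ contributes, so $M_0=I$. Summing over $t$ gives $\sum_s(K_s-K_{s-1})=J$.

Fix $k$, and write $p_s=\hat\varphi_s(k)/s$ and $Q_s=K_s/s$ for $s\ge1$. For $s\ge2$, expanding both sides shows that
\begin{multline*}
\big(sp_s-(s-1)p_{s-1}\big)\big(sQ_s-(s-1)Q_{s-1}\big)\\
=sp_sQ_s-(s-1)p_{s-1}Q_{s-1}+s(s-1)(p_{s-1}-p_s)(Q_{s-1}-Q_s).
\end{multline*}
The term $s=1$ of $\hat M(k)$ is $p_1Q_1$, so telescoping gives
\[
\hat M(k)=p_nJ+\sum_{s=2}^ns(s-1)(p_{s-1}-p_s)(Q_{s-1}-Q_s).
\]
Here $p_n\in\{0,1\}$, $p_{s-1}\ge p_s$, and $Q_{s-1}\succeq Q_s$. Thus $\hat M(k)\succeq0$.

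Now let $A$ be isolated and put $h_s=\one_A^TK_s\one_{V\setminus A}$. For $s\ge a$, the $A\times A$ block of $K_s$ is all ones, because $K_a\le K_s\le J$. The row sums then give $h_s=a(s-a)$. For $s\le a$ we have $0\le h_s\le h_a=0$. Therefore
\[
x(\delta(A))=2\cdot\one_A^TM_1\one_{V\setminus A}=2a\sum_{s=a+1}^n\big(\varphi_s(1)-\varphi_{s-1}(1)\big)=2a(1-\varphi_a(1)).\qedhere
\]
\end{proof}

\subsection{Finding a Matrix Chain}\label{sec:matrix}

Chains on two sets can be joined, whatever the sizes of the sets.

\begin{lm}\label{lm:join}
Let $K^A$ and $K^B$ be matrix chains on disjoint sets $A$ and $B$ of sizes $a\le b$. There is a matrix chain $K$ on $A\cup B$ with $K_s=K^A_s\oplus K^B_s$ for $1\le s\le a$.
\end{lm}
\begin{proof}
On $[1,a]$ the direct sum has the required row sums and both monotonicity properties. For $a\le s\le a+b$, define
\[
\beta=\frac{s-a}{b},\qquad\tau=s-a\beta=a+(b-a)\beta,\qquad
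K_s=\begin{pmatrix}J&\beta J\\ \beta J&K^B_\tau\end{pmatrix}.
\]
As $s$ grows, $\beta$ goes from $0$ to $1$ and $\tau$ goes from $a$ to $b$. So the two definitions agree at $s=a$, we have $K_{a+b}=J$, and the entries are nondecreasing. The row sums are $a+b\beta=s$ and $a\beta+\tau=s$.

It remains to show that $K_s/s$ is nonincreasing in the PSD order on $[a,a+b]$. The space splits into four orthogonal invariant subspaces that do not depend on $s$.
\begin{itemize}
\item On the span of $\one$, the matrix $K_s/s$ is the identity.
\item On the vectors supported on $A$ with sum zero, it is zero.
\item On the vectors supported on $B$ with sum zero, it acts as $(\tau/s)(K^B_\tau/\tau)$. The scalar $\tau/s=1-\frac ab(1-\frac as)$ is positive and decreasing, and $K^B_\tau/\tau$ is PSD and nonincreasing.
\item The vector $b\one_A-a\one_B$ is an eigenvector with eigenvalue $a(1-\beta)/s$, which is decreasing.\qedhere
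\end{itemize}
\end{proof}

\begin{lm}\label{lm:isolate}
For every merge sequence there is a matrix chain on $V$ that isolates every $A\in\mathcal A$.
\end{lm}
\begin{proof}
Let $D(z)$ consist of $z$ and its descendants in the tree of links. We show by induction that some matrix chain on $D(z)$ isolates $D(y)$ for every $y\in D(z)$. Applying this at the root proves the lemma. A leaf needs only $K_1=(1)$.

Let $A_1,\dots,A_q$ be the sets $D(y)$ for the children $y$ of $z$, sorted by nondecreasing size. Put $B_i=\{z\}\cup A_1\cup\dots\cup A_i$. We claim that $|A_i|\le|B_{i-1}|$. Consider the first step of the merge sequence in which the cluster led by $z$ absorbs a cluster of size at least $|A_i|$. Just before that step, the cluster of $z$ has size at least $|A_i|$. It consists of $z$ and sets $A_j$ smaller than $A_i$, so it is contained in $B_{i-1}$. This proves the claim.

Start with the trivial chain on $B_0$. For $i=1,\dots,q$, use Lemma \ref{lm:join} to join the chain on $A_i$ given by induction to the chain on $B_{i-1}$. Every set $D(y)$ with $y\in B_i\setminus\{z\}$ has size at most $|A_i|$ and is isolated by one of these two chains. The joined chain is their direct sum for $s\le|A_i|$, so it isolates all these sets too. The final chain on $B_q=D(z)$ also isolates $D(z)$, since it ends at $J$.
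\end{proof}

\subsection{Analytically Finding a Scalar Chain}\label{sec:scalar}

A scalar chain must spread out while its normalized Fourier transform contracts, which suggests using Gaussians.

\begin{lm}\label{lm:gauss}
There is a scalar chain with $1-\varphi_s(1)\le\pi/s^2$ for all $s$.
\end{lm}
\begin{proof}
For $\sigma>0$ and $t\in\Z_n$ let
\[
g_\sigma(t):=\sum_{j\in\Z}e^{-\pi(t+jn)^2/\sigma^2}
=\frac\sigma n\sum_{j\in\Z}e^{-\pi\sigma^2j^2/n^2}\cos\frac{2\pi jt}n,
\qquad G_\sigma(t):=\frac{g_\sigma(t)}{g_\sigma(0)}.
\]
The two series are equal by Poisson summation. They show that $G_\sigma\to\one_{\{0\}}$ as $\sigma\to0$ and $G_\sigma\to1$ as $\sigma\to\infty$. Moreover, $G_\sigma(t)$ is nondecreasing in $\sigma$. This is the one-dimensional case of \cite[Proposition 4.1]{RS17}. It can also be read off from Jacobi's triple product, which with $w=e^{-\pi\sigma^2/n^2}$ gives
\[
G_\sigma(t)=\prod_{j\ge1}\Big(1-\frac{4w^{2j-1}}{(1+w^{2j-1})^2}\sin^2\frac{\pi t}n\Big);
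\]
each factor is positive and nonincreasing in $w\in(0,1)$. Grouping the second series by $j$ modulo $n$ gives $\hat g_\sigma=\sigma g_{n/\sigma}$. Hence $\hat G_\sigma/\hat G_\sigma(0)=G_{n/\sigma}$, which is nonincreasing in $\sigma$.

The sum $\hat G_\sigma(0)=\sum_tG_\sigma(t)$ grows continuously from $1$ to $n$. For $2\le s\le n-1$, let $\varphi_s=G_\sigma$ with $\sigma$ chosen so that this sum is $s$. Together with the two limits $\varphi_1$ and $\varphi_n$, these functions form a scalar chain.

The estimate is trivial for $s=1$ and $s=n$. Otherwise put $u=\pi/\sigma^2$. Pairing the terms $j$ and $-j$ gives
\[
g_\sigma(1)=e^{-u}\sum_je^{-uj^2n^2}\cosh(2ujn)\ge e^{-u}g_\sigma(0).
\]
So $1-\varphi_s(1)\le1-e^{-u}\le u/(1+u/2)$, where the last inequality is equivalent to $\tanh(u/2)\le u/2$. Since $g_\sigma(0)\ge1$, Poisson summation also gives
\[
s\le\sum_{j\in\Z}e^{-\pi j^2/\sigma^2}=\sigma\sum_{j\in\Z}e^{-\pi\sigma^2j^2}\le\sigma\sum_{j\in\Z}e^{-\pi\sigma^2|j|}=\sigma\coth\frac{\pi\sigma^2}2 .
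\]
If $\sigma\le1$, the first sum would be at most $\coth(\pi/2)<2\le s$. Thus $\sigma>1$. Using $\coth^2y\le1+y^{-2}$, we get
\[
s^2\le\sigma^2\Big(1+\frac4{\pi^2\sigma^4}\Big)\le\sigma^2\Big(1+\frac u2\Big).
\]
Multiplying the two estimates yields $s^2(1-\varphi_s(1))\le\sigma^2u=\pi$.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:light})]
Apply Lemma \ref{lm:product} to the chains of Lemmas \ref{lm:isolate} and \ref{lm:gauss}.
\end{proof}

\subsection{Finding a Cheap Merge Sequence}\label{sec:cheap}

Kruskal's algorithm defines a merge sequence in which the edge $e\in T$ retires a cluster of size $m_e$. Its links may be much longer than the edges of $T$, so we construct another sequence. For real $L$, let
\[
F_L:=\{e\in T:m_e<L\}.
\]

\begin{lm}\label{lm:forest}
Every component $R\ne V$ of the forest $(V,F_L)$ has at least $L$ cities.
\end{lm}
\begin{proof}
Let $e$ be the first edge of $\delta(R)$ that Kruskal's algorithm adds. One of the two components that it joins is contained in $R$, so $m_e\le|R|$. Since $e\notin F_L$, we have $m_e\ge L$.
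\end{proof}

We also use the fact that any even set of vertices in a tree can be paired by edge-disjoint paths. To see this, choose a pairing whose paths have the fewest edges in total. If two paths shared an edge, re-pairing their four ends would reduce the total.

\begin{proof}[Proof (of Proposition \ref{prop:cheap})]
Fix $\xi\in[0,1)$ and put $L_j=2^{j-\xi}$. We merge in phases $j=0,1,\dots$ until one cluster remains. At the start of phase $j$, each cluster will have size at least $L_j$ and lie in a component of $F_{L_j}$. This holds for $j=0$.

In phase $j$, call a cluster \emph{small} if its size is less than $L_{j+1}=2L_j$. We treat each component $R$ of $F_{L_{j+1}}$ that contains a small cluster. Let $T_R$ be its tree. The set $R$ is a union of clusters, and there are at least two of them: this follows from Lemma \ref{lm:forest} if $R\ne V$, and otherwise from the fact that the process has not ended.

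\emph{Case 1: the number of small clusters in $R$ is even, or some cluster in $R$ is not small.} Take the leaders of the small clusters, adding one other leader in $R$ if necessary to make their number even. Pair them by edge-disjoint paths in $T_R$ and merge each pair of clusters. By the triangle inequality, the links cost at most $c(T_R)$.

\emph{Case 2: $R$ consists of an odd number of small clusters.} There are at least three. Let $z$ lead a smallest one, and pair the other leaders by edge-disjoint paths in $T_R$. Follow a path in $T_R$ from $z$ until it first meets one of the pairing paths, at a vertex $p$. Let $y,y'$ be the ends of that pairing path. Let $\alpha_z,\alpha_y,\alpha_{y'}$ be the costs of the tree paths from $p$ to $z,y,y'$, with $y,y'$ named so that $\alpha_y\le\alpha_{y'}$. Merge the cluster of $z$ into that of $y$. The result is not small, so we may then merge the cluster of $y'$ into it. The links $zy$ and $y'y$ cost at most
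\[
\alpha_z+2\alpha_y+\alpha_{y'}\le\tfrac32(\alpha_z+\alpha_y+\alpha_{y'}).
\]
Merge the other pairs as in Case 1. All the paths are edge-disjoint, so the links cost at most $\frac32c(T_R)$.

No small cluster survives, so the invariant holds for phase $j+1$. Each cluster retired in phase $j$ has size at least $L_j$. Therefore
\[
\sum_{A\in\mathcal A}\frac{c_{\ell_A}}{|A|}\le\frac32\sum_{j\ge0}\frac{c(F_{L_{j+1}})}{L_j}
=\frac32\sum_{e\in T}c_e\sum_{j:\,L_j>m_e/2}\frac1{L_j}=3\sum_{e\in T}\frac{c_e}{L(e)},
\]
where $L(e)$ is the unique $L_j$ in $(m_e/2,m_e]$. If $\xi$ is uniform on $[0,1)$, then so is $\log_2(m_e/L(e))$, and $m_e/L(e)$ has mean $1/\ln2$. The right side then has mean $\frac3{\ln2}\Phi(C)$, so some $\xi$ gives the required sequence.
\end{proof}

\subsection{The Value of the SDP}\label{sec:proof}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
Take any merge sequence, and the solution given by Proposition \ref{prop:light}. The path between $u$ and $v$ in the tree of links uses $\ell_A$ exactly when $uv\in\delta(A)$. The triangle inequality therefore gives
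\[
\SDP(C)\le\sum_ec_ex_e\le\sum_{A\in\mathcal A}c_{\ell_A}\,x(\delta(A))\le2\pi\sum_{A\in\mathcal A}\frac{c_{\ell_A}}{|A|}.
\]
The general upper bound now follows from Proposition \ref{prop:cheap}. If $C$ is ultrametric, use Kruskal's merge sequence instead. When $e$ retires $A$, the ends of $\ell_A$ are joined by a path of edges of cost at most $c_e$. So $c_{\ell_A}\le c_e$, and the bound is at most $2\pi\Phi(C)$.

For the lower bound, fix $\rho\ge0$. After Kruskal's algorithm has processed the edges of cost at most $\rho$, its clusters are the components of the graph formed by all these edges. Let $\mathcal S_\rho$ be the family of those components with at most $n/2$ cities. Each later edge $e\in T$ retires the leader of one of the components, say $S$. Then $|S|\le m_e\le n/2$, and different edges retire different leaders. Hence
\[
\sum_{e\in T:\,c_e>\rho}\frac1{m_e}\le\sum_{S\in\mathcal S_\rho}\frac1{|S|}.
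\]
Integrating over $\rho$, we obtain
\begin{equation}\label{eq:moat}
\Phi(C)\le\int_0^\infty\sum_{S\in\mathcal S_\rho}\frac1{|S|}\,d\rho.
\end{equation}
An edge lies in $\delta(S)$ for at most two sets $S\in\mathcal S_\rho$, and for none unless it costs more than $\rho$. By Proposition \ref{prop:cut}, every feasible solution thus satisfies
\[
\Phi(C)\le\int_0^\infty\frac12\sum_{S\in\mathcal S_\rho}x(\delta(S))\,d\rho\le\int_0^\infty\sum_{e:\,c_e>\rho}x_e\,d\rho=\sum_ec_ex_e.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:const}
The constant $1$ in the lower bound is optimal. For $C=J-I$ we have $\SDP(C)=n$, while $\Phi(C)=n-1$ if Kruskal's algorithm builds a star.

To recover (\ref{eq:GW}), let $n$ be even, take $\varphi_{n/2}(t)=\cos^2(\pi t/n)$, and interpolate linearly in $s$ on $[1,n/2]$ and on $[n/2,n]$. This is a scalar chain, because both $\varphi_{n/2}$ and $\hat\varphi_{n/2}/(n/2)$ lie between $\one_{\{0\}}$ and $1$. Kruskal's merge sequence for $\hat C$ retires one of the two groups. Lemmas \ref{lm:product} and \ref{lm:isolate} then give $\SDP(\hat C)\le n\sin^2(\pi/n)\le\pi^2/n$.

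Conversely, de Klerk et al.\ \cite{KPS08} show that every feasible solution has $2I-X^{(1)}+4\sin^2(\pi/n)(J-I)\succeq0$. Testing this on the $\pm1$ vector of the two groups gives $\SDP(\hat C)\ge n\sin^2(\pi/n)$. Since $\Phi(\hat C)=2/n$, neither upper constant in Theorem \ref{thm:main} can be lowered below $\pi^2/2$.
\end{rem}

\section{Corollaries of Theorem \ref{thm:main}}\label{sec:cors}

\subsection{The Relationship of the SDP to the Subtour LP}

The lower bound used only nonnegativity and Proposition \ref{prop:cut}. So, up to a constant factor, the SDP is the subtour LP with the requirement $2$ replaced by $2/|S|$.

\begin{cor}
The linear program
\[
\min\Big\{\sum_ec_ex_e:\ x\ge0,\ \ x(\delta(S))\ge2/|S|\text{ for }1\le|S|\le n/2\Big\}
\]
has value between $\SDP(C)/28$ and $\SDP(C)$.
\end{cor}

\subsection{The SDP as a Nearest Neighbor Bound}

The value can also be estimated without computing a tree. Let $\nu_k(v)$ be the cost from $v$ to the $k$-th nearest other city, and let
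\[
N(C):=\sum_{v\in V}\sum_{k=1}^{n-1}\frac{\nu_k(v)}{k^3}.
\]

\begin{cor}\label{cor:nn}
$\frac14N(C)\le\SDP(C)\le75\,N(C)$.
\end{cor}
\begin{proof}
It suffices to show that $\frac38\Phi(C)\le N(C)\le4\Phi(C)$. If $v\in S\in\mathcal S_\rho$ and $s=|S|$, then $\nu_k(v)>\rho$ for $s\le k\le2s-1$. Also $\sum_{k=s}^{2s-1}k^{-3}\ge\int_s^{2s}y^{-3}dy=3/(8s^2)$. By (\ref{eq:moat}),
\[
N(C)=\int_0^\infty\sum_v\sum_{k:\,\nu_k(v)>\rho}\frac1{k^3}\,d\rho\ge\int_0^\infty\sum_{S\in\mathcal S_\rho}\frac3{8|S|}\,d\rho\ge\frac38\Phi(C).
\]
For the other direction, fix $k\le n-1$. By Lemma \ref{lm:forest}, all components of $F_{k+1}$ have more than $k$ cities. Doubling and shortcutting orders each component cyclically, at total cost at most $2c(F_{k+1})$. The $k$ steps after $v$ reach $k$ other cities, so together they cost at least $\nu_k(v)$. Thus $\sum_v\nu_k(v)\le2k\,c(F_{k+1})$, and
\[
N(C)\le2\sum_{e\in T}c_e\sum_{k\ge m_e}k^{-2}\le4\Phi(C).\qedhere
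\]
\end{proof}

\subsection{Duplicating Cities}

The instance $\hat C$ arises by making many copies of two cities. The same operation produces a large gap from any nonzero instance. Let $C\otimes J_m$ be the instance in which each city is replaced by $m$ copies. It has the same optimal tour cost as $C$.

\begin{cor}
$\frac1{28m}\SDP(C)\le\SDP(C\otimes J_m)\le\frac{28}m\SDP(C)$.
\end{cor}
\begin{proof}
Let Kruskal's algorithm first unite the copies of each city and then repeat its run on $C$. This gives $\Phi(C\otimes J_m)=\Phi(C)/m$. Apply Theorem \ref{thm:main} to both instances.
\end{proof}

\subsection{Costs in a Bounded Range}

\begin{cor}
Over instances on $n$ cities with all edge costs in $[1,\Delta]$, the largest value of $\TSP(C)/\SDP(C)$ is $\Theta(\min\{n,\sqrt\Delta\})$.
\end{cor}
\begin{proof}
Since $m_e\le n/2$, Corollary \ref{cor:gap} bounds the ratio by $n$. By Lemma \ref{lm:forest}, $T\setminus F_L$ has at most $n/L$ edges, so $c(T)\le L\Phi(C)+n\Delta/L$. By Lemma \ref{lm:rows}, $\SDP(C)\ge n$. Taking $L=\sqrt\Delta$ bounds the ratio by $4\sqrt\Delta$.

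Conversely, let $m=\lfloor\min\{n/2,\sqrt\Delta\}\rfloor$ and form $g=\lfloor n/m\rfloor\ge2$ groups of size at least $m$. Use cost $1$ inside groups and $m^2$ between groups. Then $\Phi(C)\le n+(g-1)m\le2n$, while $\TSP(C)\ge gm^2\ge nm/2$.
\end{proof}

\section{The Relaxation of de Klerk and Sotirov}\label{sec:dks}

Let $n\ge4$. The relaxation of \cite{KS12} places a chosen city $r$ at position $0$ of the tour. We use its formulation in \cite[Section 2.2]{GW22}, writing the PSD matrix variable as the Gram matrix of vectors $y_{v,i}$, for $v\ne r$ and $1\le i\le n-1$:
\[
\begin{array}{ll}
\min&\displaystyle\sum_{i=1}^{n-2}\sum_{u,v\ne r}c_{uv}\langle y_{u,i},y_{v,i+1}\rangle+\sum_{v\ne r}c_{rv}\big(\|y_{v,1}\|^2+\|y_{v,n-1}\|^2\big)\\[14pt]
\text{subject to}&\sum_i\|y_{v,i}\|^2=1\text{ for each }v,\qquad\sum_v\|y_{v,i}\|^2=1\text{ for each }i,\\[3pt]
&\langle y_{u,i},y_{v,j}\rangle\ge0,\text{ with equality if exactly one of }u=v,\ i=j\text{ holds},\\[3pt]
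&\big\|\sum_{v,i}y_{v,i}\big\|=n-1.
\end{array}
\]
Denote its value by $\DS(C,r)$, and let $\mu_r=\frac1{n-1}\sum_{v\ne r}c_{rv}$. Up to a constant factor, fixing $r$ adds just this average distance to the bound.

\begin{thm}\label{thm:dks}
Let $C'$ be $C$ with the city $r$ deleted. Then
\[
\max\{\SDP(C),2\mu_r\}\le\DS(C,r)\le\SDP(C')+2\mu_r.
\]
Consequently, $\DS(C,r)=\Theta(\Phi(C)+\mu_r)$ for every metric $C$ and every $r$.
\end{thm}

\begin{cor}\label{cor:dks}
For all $C$ and $r$, we have $\TSP(C)\le\sqrt{8n}\,\DS(C,r)$. For each $n\ge4$ there is an instance $C\neq0$ with $\TSP(C)\ge\frac19\lfloor\sqrt n\rfloor\DS(C,r)$ for every $r$.
\end{cor}

The passage between vectors and matrices below follows the symmetry reduction in \cite{KPS08}. The simplicial instances, and the idea of reusing a solution on $n-1$ cities, are from \cite{GW22}. The new conclusions are the formula for every instance and the matching upper bound on the gap.

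\begin{proof}[Proof (of Theorem \ref{thm:dks})]
Take feasible vectors. The $n-1$ sums $\sum_iy_{v,i}$ are unit vectors whose total has norm $n-1$, so they all equal one vector $y_0$. In the same way, $\sum_vy_{v,i}=y_0$ for each $i$. Hence $\langle y_0,y_{v,i}\rangle=\|y_{v,i}\|^2$. Set $y_{r,0}=y_0$, and set $y_{r,i}=y_{v,0}=0$ for $i\ne0$ and $v\ne r$. The objective becomes
\[
\sum_{i\in\Z_n}\gamma_i,\qquad\text{where }\gamma_i=\sum_{u,v\in V}c_{uv}\langle y_{u,i},y_{v,i+1}\rangle.
\]
Define $(M_t)_{uv}=\frac12\sum_{i\in\Z_n}\langle y_{u,i},y_{v,i+t}+y_{v,i-t}\rangle$. These matrices are symmetric and satisfy the first three conditions of (\ref{eq:feas}). With $\theta=2\pi k/n$, the matrix $\hat M(k)$ is the sum of the Gram matrices of the families $(\sum_i\cos(\theta i)y_{v,i})_v$ and $(\sum_i\sin(\theta i)y_{v,i})_v$. So $(M_t)$ is feasible, and $\sum_i\gamma_i=\tr(CM_1)\ge\SDP(C)$.

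Next let $D_i=\sum_vc_{rv}\|y_{v,i}\|^2$. By the triangle inequality,
\[
|D_i-D_{i+1}|=\Big|\sum_{u,v}(c_{ru}-c_{rv})\langle y_{u,i},y_{v,i+1}\rangle\Big|\le\gamma_i.
\]
We have $D_0=0$, and $D_1,\dots,D_{n-1}$ have average $\mu_r$. Going once around $\Z_n$ gives $\sum_i\gamma_i\ge2\max_iD_i\ge2\mu_r$.

For the upper bound, let $(M_t)_{t\in\Z_{n-1}}$ be optimal for $C'$, and prescribe
\[
\langle y_{u,i},y_{v,j}\rangle=\frac{(M_{j-i})_{uv}}{n-1}=\frac1{(n-1)^2}\sum_{k\in\Z_{n-1}}\hat M(k)_{uv}\cos\frac{2\pi k(j-i)}{n-1}.
\]
The right side is a sum of Kronecker products of PSD matrices, so such vectors exist. They are feasible by (\ref{eq:feas}), which also forces $M_t$ to have zero diagonal for $t\ne0$. Their cost is $\frac{n-2}{n-1}\SDP(C')+2\mu_r$.

Finally, the $k$-th nearest neighbor of $v$ in $C'$ is at distance at most $\nu_{k+1}(v)$, so $N(C')\le8N(C)$. Corollary \ref{cor:nn} and Theorem \ref{thm:main} give $\SDP(C')=O(\Phi(C))$, and the last assertion follows.
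\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor:dks})]
Let $L=\sqrt{n/2}$. Each component $R$ of $F_L$ has at least $L$ cities, so it can be joined to $r$ at cost at most $\frac1L\sum_{v\in R}c_{rv}$. Since $T$ is a minimum spanning tree,
\[
c(T)\le L\,\Phi(C)+\frac{n\mu_r}L\le\Big(L+\frac n{2L}\Big)\DS(C,r)=\sqrt{2n}\,\DS(C,r).
\]
This proves the first statement. For the second, form $g=\lfloor\sqrt n\rfloor$ groups of size at least $g$, with cost $0$ inside groups and $1$ between groups. Then $\TSP(C)=g$. For any $r$, the matrix $C'$ is ultrametric with $g$ groups of size at least $g-1$, so $\Phi(C')\le1$. Hence $\DS(C,r)\le2\pi+2<9$.
\end{proof}

\section{The Graphic TSP}\label{sec:graphic}

An instance is \emph{graphic} if its costs are the distances in a connected unweighted graph on $V$. For these instances $\SDP(C)\ge n$ and $\TSP(C)\le2(n-1)$, so the gap is at most $2$. Gutekunst and Williamson \cite{GW18} observed this, asked for the exact gap, and conjectured that it is at least $3/2$ and is achieved asymptotically by paths.

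\begin{thm}\label{thm:graphic}
For the path on $n$ vertices, $\SDP(C)=n+O(n^{2/3})$, while $\TSP(C)=2(n-1)$. Hence the integrality gap of the SDP on graphic instances is exactly $2$.
\end{thm}

Here we cannot afford to lose a constant factor. We therefore use a variant of Lemma \ref{lm:product} in which the solution follows actual walks for small $t$.

\begin{prop}\label{prop:walks}
Suppose that a collection of closed walks of total cost $W$ visits every city exactly $q$ times. Suppose also that any $2\ell$ consecutive terms of each walk, continued periodically, are distinct cities. Then
\[
\SDP(C)\le\frac Wq+\frac{\pi^2n}{2\ell^2}\max_ec_e.
\]
\end{prop}
\begin{proof}
The hypothesis implies $2\ell\le n$. Let $\Pi$ be the permutation matrix that advances each of the $qn$ visits one step along its walk. Let $R$ be the $n\times qn$ incidence matrix of cities and visits. The matrices
\[
P_t:=\frac1{2q}R(\Pi^t+\Pi^{-t})R^T
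\]
are symmetric and nonnegative, with $P_t\one=\one$, $P_0=I$, and $\tr(CP_1)=W/q$.

We damp them with the classical sine window. Let $(b_i)_{i\in\Z}$ be the unit vector proportional to $\sin\frac{\pi i}{\ell+1}$ for $1\le i\le\ell$ and zero elsewhere, and put $\psi(t)=\sum_ib_ib_{i+t}$. Then $\psi$ is even, $0\le\psi\le1=\psi(0)$, and $\psi(t)=0$ for $|t|\ge\ell$. Also $\psi(1)=\cos\frac\pi{\ell+1}$, since $b_{i-1}+b_{i+1}=2b_i\cos\frac{\pi}{\ell+1}$ for $1\le i\le\ell$. For real $\theta$,
\[
\sum_t\psi(t)\cos(\theta t)\Pi^t=B_1^TB_1+B_2^TB_2,\qquad
B_1=\sum_ib_i\cos(\theta i)\Pi^i,\quad B_2=\sum_ib_i\sin(\theta i)\Pi^i.
\]
Thus $E_\theta:=\sum_t\psi(t)\cos(\theta t)P_t$ is PSD. In particular, its eigenvalue $\lambda_\theta=\sum_t\psi(t)\cos(\theta t)$ on $\one$ is nonnegative. Note that $\lambda_0\le2\ell-1<n$. Each visit to $u$ has at most one visit to $v$ within $\ell-1$ steps of it, counting both directions together. Hence $E_0\le J$.

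For $-n/2<t\le n/2$, define
\[
M_t:=\psi(t)P_t+(1-\psi(t))\frac{J-E_0}{n-\lambda_0}.
\]
The first three conditions of (\ref{eq:feas}) follow at once. For $k\ne0$ and $\theta=2\pi k/n$,
\[
\hat M(k)=E_\theta+\frac{\lambda_\theta}{n-\lambda_0}(E_0-J).
\]
This matrix annihilates $\one$, and on $\one^\perp$ it agrees with a nonnegative combination of $E_\theta$ and $E_0$. So it is PSD, and the solution is feasible. The matrix $(J-E_0)/(n-\lambda_0)$ is nonnegative with row sums $1$, and $1-\psi(1)\le\pi^2/(2\ell^2)$. This gives the bound on $\tr(CM_1)$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:graphic})]
Let $c_{uv}=|u-v|$ on $\{1,\dots,n\}$, let $\ell=\lceil n^{2/3}\rceil$, and take $n$ large enough that $n>4\ell$. Use the three closed walks
\[
(1,2,\dots,n,\ n-2\ell,n-2\ell-1,\dots,2\ell+1),\qquad(1,\dots,2\ell),\qquad(n-2\ell+1,\dots,n).
\]
Each city is visited twice in total. Two visits to the same city in the first walk are separated, in both directions, by an entire end block of $2\ell$ cities. So Proposition \ref{prop:walks} applies with $q=2$ and $W=2(n-1)+4(2\ell-1)$. It gives
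\[
n\le\SDP(C)\le n+4\ell+\frac{\pi^2n^2}{2\ell^2}=n+O(n^{2/3}).\qedhere
\]
\end{proof}

\section{Conclusion and Open Questions}

Up to absolute constants, the relaxations of \cite{KPS08} and \cite{KS12} can be evaluated on any metric instance from one run of Kruskal's algorithm and, for the latter, one average distance.

We have not determined the best upper constant in Theorem \ref{thm:main}. It lies in $[\pi^2/2,\,6\pi/\ln2]$ for general metrics and in $[\pi^2/2,\,2\pi]$ for ultrametrics. It would be interesting to know whether the two optimal constants are equal. A second question is whether the related SDP for the $k$-cycle cover problem, also studied in \cite{GW18}, has a comparable formula on every instance.

\begin{thebibliography}{99}
\bibitem{CCK99} D. Cvetkovi\'c, M. \v{C}angalovi\'c, and V. Kova\v{c}evi\'c-Vuj\v{c}i\'c. Semidefinite programming methods for the symmetric traveling salesman problem. In \emph{IPCO}, 126--136, 1999.
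\bibitem{KPS08} E. de Klerk, D. V. Pasechnik, and R. Sotirov. On semidefinite programming relaxations of the traveling salesman problem. \emph{SIAM J. Optim.} 19:1559--1573, 2008. arXiv:0902.1843.
\bibitem{KS12} E. de Klerk and R. Sotirov. Improved semidefinite programming bounds for quadratic assignment problems with suitable symmetry. \emph{Math. Program.} 133:75--91, 2012.
\bibitem{GE05} A. Goel and D. Estrin. Simultaneous optimization for concave costs: single sink aggregation or single source buy-at-bulk. \emph{Algorithmica} 43:5--15, 2005.
\bibitem{GoW95} M. X. Goemans and D. P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.} 24:296--317, 1995.
\bibitem{GW18} S. C. Gutekunst and D. P. Williamson. The unbounded integrality gap of a semidefinite relaxation of the traveling salesman problem. \emph{SIAM J. Optim.} 28(3), 2018. arXiv:1710.08455.
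\bibitem{GW22} S. C. Gutekunst and D. P. Williamson. Semidefinite programming relaxations of the traveling salesman problem and their integrality gaps. \emph{Math. Oper. Res.} 47(1), 2022. arXiv:1907.09054.
\bibitem{IKK93} C. Imieli\'nska, B. Kalantari, and L. Khachiyan. A greedy heuristic for a minimum-weight forest problem. \emph{Oper. Res. Lett.} 14:65--71, 1993.
\bibitem{KKO22} A. R. Karlin, N. Klein, and S. Oveis Gharan. A (slightly) improved bound on the integrality gap of the subtour LP for TSP. In \emph{FOCS}, 2022.
\bibitem{RS17} O. Regev and N. Stephens-Davidowitz. An inequality for Gaussians on lattices. \emph{SIAM J. Discrete Math.} 31, 2017. arXiv:1502.04796.
\bibitem{SW90} D. B. Shmoys and D. P. Williamson. Analyzing the Held--Karp TSP bound: a monotonicity property with application. \emph{Inform. Process. Lett.} 35:281--285, 1990.
\bibitem{Wol80} L. A. Wolsey. Heuristic analysis, linear programming and branch and bound. \emph{Math. Programming Study} 13:121--134, 1980.
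\end{thebibliography}
\end{document}
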